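\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Ob}{\mathcal O}
\newcommand{\p}{\partial}
\newcommand{\y}{\mathbf y}
\newcommand{\hn}{\hat\nabla}
\newcommand{\pair}[1]{\langle #1\rangle}

\title[The Einstein-scalar field inverse problem]{A short solution of the inverse problem\\ for Einstein-scalar field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurylev, Lassas, Oksanen and Uhlmann proved that active measurements near a world line determine the conformal structure of an Einstein-scalar field spacetime in the chronological diamond of that world line. We give a short proof under the same hypotheses. Three Gaussian beams are sent in the scalar fields, and the leading term of their interaction is a single explicit expression that never vanishes. An elementary causality argument then produces the conformal map. No microlocal calculus, computer algebra or analysis of cut points is needed.
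\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In this paper we give a new proof of the main theorem of \cite{KLOU}. The theorem says that an observer who perturbs a spacetime near its own world line, and records the response there, can find the conformal structure of the region that its signals can reach and return from. The original proof rests on paired Lagrangian distributions, on a computer-assisted study of the interaction of four waves, and on the geometric reconstruction in \cite{KLU}. We use none of these. Our only inputs are basic results on the Cauchy problem, on Gaussian beams and on causality, each stated where it is needed.

We first recall the problem. Fix $L\ge4$ and a smooth potential $\mathcal V:\R^L\to\R$. The equations for a Lorentzian metric $g$ and scalar fields $\phi=(\phi_1,\dots,\phi_L)$, with a source $\F=(\F^1,\F^2)$, are
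\begin{equation}\label{ein}
\begin{aligned}
\Ein(g)&=d\phi\otimes d\phi-\big(\tfrac12\pair{d\phi,d\phi}_g+\mathcal V(\phi)\big)g+\F^1,\\
\Box_g\phi-\p\mathcal V(\phi)&=\F^2 .
\end{aligned}
\end{equation}
Here $\p\mathcal V$ is the gradient of $\mathcal V$, and the quadratic terms are summed over the $L$ components. A \emph{background} is a smooth, globally hyperbolic, $1+3$-dimensional solution $(M,\hat g,\hat\phi)$ with $\F=0$. We write $M=\R\times N$, where the level sets of the first coordinate $t$ are spacelike Cauchy surfaces \cite{BS}.

Let $\mu:[0,1]\to M$ be a future pointing timelike geodesic with $t(\mu(0))=0$. Complete $\dot\mu(0)$ to a basis by three vectors, and let $E_1,E_2,E_3$ be their parallel transports along $\mu$. The Fermi coordinates are
\[
\Phi(s,\y)=\exp_{\mu(s)}\Big(\sum_{j=1}^3 y^jE_j\Big),\qquad (s,\y)\in\overline V,\quad V=(0,1)\times B_0,
\]
where $B_0$ is a small neighbourhood of the origin in $\R^3$. Fix $\hat T$ with $t<\hat T$ on $\Phi(\overline V)$. The background is assumed to satisfy
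\begin{itemize}
\item[(ND)] $d\hat\phi_1,\dots,d\hat\phi_4$ are linearly independent at each point of $\Phi(\overline V)$.
\end{itemize}

For another metric $g$, the same initial frame defines a geodesic $\mu_g$ and Fermi coordinates $\Phi_g$. By a \emph{solution} we mean a triple $(g,\phi,\F)$ that satisfies \eqref{ein} on $\{t<\hat T\}$, with $g,\phi\in C^k$, and equals the background for $t<0$. It is understood that $\Phi_g$ is well defined and that $\{t=-1\}$ is a Cauchy surface for $g$. The latter is implicit in \cite{KLOU}; without it, signals could enter from nowhere. We do not require $g$ to be close to $\hat g$ or to be in any particular gauge. We call $\Phi_g^*(g,\phi,\F)$ the \emph{Fermi data} of the solution. The measurements are modelled by
\[
\mathcal D_{r,k}(\hat g,\hat\phi)=\Big\{\Phi_g^*(g,\phi,\F)\in C^k(V);\
\begin{aligned}&(g,\phi,\F)\text{ is a solution},\\ &\supp\F\subset\Phi_g(V),\ \|\Phi_g^*\F\|_{C^k(V)}<r\end{aligned}\Big\}.
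\]
Finally, let $W=I^+(\mu(0))\cap I^-(\mu(1))$. Objects belonging to a second background carry primes.

\begin{theorem}[{\cite[Th.~1.1]{KLOU}}]\label{main}
Let $(M,\hat g,\hat\phi)$ and $(M',\hat g',\hat\phi')$ be backgrounds satisfying \textup{(ND)}. Let $r>0$ and let $k\in\mathbb N$ be large. If
$\mathcal D_{r,k}(\hat g,\hat\phi)=\mathcal D_{r,k}(\hat g',\hat\phi')$,
then there is a conformal diffeomorphism $\Psi:(W,\hat g)\to(W',\hat g')$. Moreover, $\Psi\circ\Phi=\Phi'$ near $(0,1)\times\{0\}$.
\end{theorem}

As the interaction is explicit, a few more lines give the conformal factor. This was found in the vacuum case in \cite[Cor.~1.2]{KLOU}, and without the vacuum assumption by Uhlmann and Wang \cite{UW}.

\begin{corollary}\label{cor}
The map $\Psi$ is an isometry.
\end{corollary}

\subsection{Notations and definitions}

Unless a metric is indicated, all geometric notions refer to the background. We write $\ll$ and $\le$ for the chronological and causal relations, $I(p,q)=I^+(p)\cap I^-(q)$ and $J(p,q)=J^+(p)\cap J^-(q)$. The following hold in a globally hyperbolic spacetime \cite[Ch.~10 and 14]{ONeill}.
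\begin{itemize}
\item[(C1)] The relation $\ll$ is open, $\le$ is closed, and $J(p,q)$ is compact. The set $J^\pm(p)$ is the closure of its interior $I^\pm(p)$, and $\p J^\pm(p)$ is a topological hypersurface.
\item[(C2)] If $p\le q$ but not $p\ll q$, then every causal curve from $p$ to $q$ is an unbroken null geodesic, up to parametrization.
\item[(C3)] The set $J(p,q)$ shrinks to $x$ as $p,q\to x$.
\end{itemize}
A \emph{future ray} is a null geodesic that has an initial point and is inextendible to the future. \emph{Past rays} are defined likewise. A ray \emph{passes through} each of its points other than the initial one.

The inner product of $\hat g$, extended complex bilinearly, is $\pair{\cdot,\cdot}$. A dot denotes the inner product of $\R^L$, and $e_1,\dots,e_L$ is the standard basis. We write $\iota_gf=f-\frac12(\tr_gf)g$.

\subsection{Earlier results}

The use of non-linear interactions to find a Lorentzian metric is due to Kurylev, Lassas and Uhlmann \cite{KLU}. They recover the earliest light observation sets by layer stripping, and then recover the conformal class from these sets. The results for Einstein's equations in \cite{KLOU,LUW,UW} combine this geometry with the interaction of four conormal waves.

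Three waves were used in \cite{CLOP}, and Gaussian beams in \cite{FO}. The closest method to ours is that of Feizmohammadi, Lassas and Oksanen \cite{FLO}. For scalar equations, they show with three beams that the data give a three-to-one scattering relation. Our Proposition~\ref{rays} is a statement of this kind. Their geometric step analyses cut points and ends with an appeal to \cite{KLU}. Expansions for quadratic interactions of beams, like \eqref{vjk} below, are developed in \cite{LLPT}.

From \cite{KLOU} we take two ideas: solving the conservation law algebraically by (ND), and placing the incoming waves in two different scalar fields. Our gauge is a non-linear version of the one used by 't~Hooft and Veltman \cite{tHV}. Using scalars as coordinates to obtain invariant observables is classical in relativity \cite{Komar}. Lemma~\ref{inj} and the last step in the proof of Theorem~\ref{main} are versions of arguments in \cite{KLU}. Appendix A follows Choquet-Bruhat and Geroch \cite{CBG}, see also \cite{Sbierski}.

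What we add is a way to send and receive purely scalar beams, which reduces the interaction to the one term \eqref{limit}, and Lemma~\ref{first}, which replaces the layer stripping and the study of cut points.

\section{Outline of the proof}

We prescribe only the tensor source $\F^1=f$. The conservation law then forces a scalar source of the size of $\dv f$. For rapidly oscillating $f$ this is the dominant part, so the emitted wave is scalar to leading order. In a suitable gauge it stays scalar. Dually, a scalar wave can be detected by expressing the metric in the coordinates $\phi_1,\dots,\phi_4$. These sources and measurements are set up in Section~\ref{sec3}.

Two beams in the field $\phi_1$ that cross at $x$ perturb the metric near $x$. This perturbation scatters a third beam, carried by $\phi_2$, towards the receiver. If $\xi_1,\xi_2,\xi_3$ are the covectors of the beams at $x$, the strength of the signal is
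\[
\frac{\pair{\xi_1,\xi_3}\pair{\xi_2,\xi_3}}{\pair{\xi_1,\xi_2}},
\]
which physicists know as the graviton exchange amplitude of two massless scalars. It cannot vanish, since non-proportional null covectors are never orthogonal. In Section~\ref{sec4} we deduce that if two outgoing rays and one returning ray meet exactly once in $M$, then the corresponding rays meet in $M'$.

In Section~\ref{sec5} we take $x$ to be the first point of an outgoing ray that can be reached from a given point $z$, and we let the returning ray be a fastest one. Then the three rays automatically meet only once. This matches each $x\in W$ with a point $\Psi(x)\in W'$ that has the same future near the world line. The map $\Psi$ takes outgoing rays to rays, and this makes it smooth and conformal.

\section{Construction of sources and measurements}\label{sec3}

From now on we fix two backgrounds with the same data set. Everything below is symmetric in the two.

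\subsection{A common observation region}

Let
\[
\Omega=\{(s,\y);\ |\y|<\kappa\min(s,1-s)\}.
\]
We choose $\kappa>0$ so small that $\overline\Omega\subset[0,1]\times B_0$ and that both backgrounds satisfy
\begin{itemize}
\item[(T)] in the Fermi coordinates, the vectors $(1,\mathbf e)$, $|\mathbf e|\le\kappa$, are timelike on $\overline\Omega$.
\end{itemize}
Condition (T) is stable under small perturbations of the metric. It implies that the line segments joining a point of $\Omega$ to $(0,0)$ and to $(1,0)$ are timelike.

The next proposition is the usual geometric uniqueness for Einstein's equations, adapted to sources. We prove it in Appendix A.

\begin{proposition}\label{uniq}
Let $(g,\phi,\F)$ and $(\tilde g,\tilde\phi,\tilde\F)$ be solutions with the same background, and let $g$ satisfy \textup{(T)}. Let $Z\subset\Omega$ be open, possibly empty, with $\lambda Z\subset Z$ for $0<\lambda\le1$. Suppose that $\supp\F\subset\Phi_g(Z)$ and $\supp\tilde\F\subset\Phi_{\tilde g}(Z)$. If the two solutions have the same Fermi data on $Z$, then they have the same Fermi data on $\Omega$.
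\end{proposition}

The Fermi data of the first background are also those of a source-free solution over the second one. Taking $Z=\emptyset$, we see that the two backgrounds have the same Fermi data on $\Omega$. We therefore regard $\Omega$ as a common open subset of $W$ and $W'$. If a ray $\gamma$ in $M$ starts in $\Omega$, then $\gamma'$ denotes the ray in $M'$ with the same initial point and velocity.

\subsection{A reduced system without first order coupling}

Let $f$ be a smooth symmetric 2-tensor with compact support in $\Omega$. For $\phi$ near $\hat\phi$, condition (ND) gives a unique function $Sf=S(g,\phi)f$ with values in $\R^4\times\{0\}\subset\R^L$ and support in $\supp f$ such that
\begin{equation}\label{cons}
Sf\cdot d\phi=-\dv_gf .
\end{equation}
Write $v=(u,w)=(g-\hat g,\phi-\hat\phi)$. Let $\nabla$ and $\hn$ be the connections of $g$ and $\hat g$, and define the one-forms
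\[
\Gamma_j=g_{jr}g^{pq}(\Gamma^r_{pq}-\hat\Gamma^r_{pq}),\qquad H=\Gamma-2\,w\cdot d\hat\phi .
\]
The usual wave gauge is $\Gamma=0$. We use $H=0$ instead, and consider the system
\begin{equation}\label{red}
\begin{aligned}
\Ric(g)-\nabla_{(j}H_{l)}-d\phi\otimes d\phi-\mathcal V(\phi)g&=\iota_gf,\\
\Box_g\phi+\pair{H,d\phi}_g-\p\mathcal V(\phi)&=Sf,
\end{aligned}
\end{equation}
with $v=0$ for $t<0$.

We recall two standard identities \cite[Sec.~VI.7]{CB}. First, $\Ric(g)-\nabla_{(j}\Gamma_{l)}$ is the sum of $-\frac12g^{pq}\hn_p\hn_qg$, a quadratic form in $\hn g$, and terms without derivatives of $g$. Second, $\Box_g\phi+\pair{\Gamma,d\phi}_g=g^{pq}\hn_p\hn_q\phi$. The extra term in $H$ contributes $2\,\p_{(j}w\cdot\p_{l)}\hat\phi$ to the first equation in \eqref{red}. This cancels the part of $-d\phi\otimes d\phi$ that is linear in $dw$. Hence \eqref{red} has the form
\begin{equation}\label{form}
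\begin{aligned}
g^{pq}\hn_p\hn_qv={}&\big(-2\,dw\otimes dw+Q(x,u)(\hn u,\hn u),\ 0\big)\\
&+A(x,v)\hn v+B(x,v)+(-2\iota_gf,\ Sf),
\end{aligned}
\end{equation}
where $Q,A,B$ are smooth, $A(x,0)=0$ and $B(x,0)=0$. The linearization at $v=0$ is therefore the operator
\[
P=\hat g^{pq}\hn_p\hn_q-\p_vB(x,0),
\]
which has \emph{no first order term}. This is the purpose of the gauge.

The system \eqref{form} is a quasilinear wave equation, and we use the standard theory of such equations \cite{HKM,Ringstrom}. If $f=\epsilon_1f_1+\epsilon_2f_2+\epsilon_3f_3$ with fixed $f_j$, then for small $\epsilon\in\R^3$ there is a solution $v$ on $\{t\le\hat T\}$. It is smooth in $(x,\epsilon)$ and supported in $J^+(\supp f)$, and it vanishes for $\epsilon=0$. It is unique on the causal past, with respect to $g$, of any point. We call it the \emph{reduced solution}.

\begin{lemma}\label{true}
For small $\epsilon$, the reduced solution solves \eqref{ein} with $\F=(f,Sf)$, and its Fermi data belong to $\mathcal D_{r,k}(\hat g,\hat\phi)$.
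\end{lemma}

\begin{proof}
Apply $\dv_g\iota_g$ to the first equation in \eqref{red}. The Bianchi identity, the second equation and \eqref{cons} give
\[
-\tfrac12(\Box_gH_j+\Ric_j{}^lH_l)=(\Box_g\phi-\p\mathcal V(\phi))\cdot\p_j\phi+(\dv_gf)_j=-\pair{H,d\phi}_g\cdot\p_j\phi .
\]
This is a linear homogeneous wave equation for $H$, and $H=0$ for $t<0$. Thus $H=0$, and \eqref{red} becomes \eqref{ein}. The remaining conditions hold because $v$ and $\F$ are $O(\epsilon)$ in every $C^n$ and have support in a fixed compact subset of $\{t\le\hat T\}$.
\end{proof}

\subsection{A gauge invariant measurement}

\begin{lemma}\label{source}
Each point of $\mu((0,1))$ has arbitrarily small neighbourhoods $D=I(\mu(a),\mu(b))\subset\Omega$, $0<a<b<1$, with the following properties. The diamond $D$ is the same in $M$ and in $M'$. If $f_1,f_2,f_3$ are supported in $D$ and $\epsilon$ is small, then the reduced solutions in $M$ and in $M'$ have the same Fermi data on $\Omega$.
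\end{lemma}

\begin{proof}
Let $\mu(s_0)$ be the point. By (C3), there are $s_-<s_0<s_+$ such that the diamond $J(\mu(s_-),\mu(s_+))$ lies in $\Omega$ in both spacetimes. It is then the same in both, and so are its subdiamonds. Fix $s_1\in(s_0,s_+)$ and put
\[
Z=\{(s,\y);\ |\y|<\tfrac\kappa2\min(s,s_1-s)\}.
\]
Take $s_-<a<s_0<b$ so close to $s_0$ that $D\subset Z$.

The reduced solutions $v$ and $v'$ vanish outside the future of $\mu(s_-)$. So $v'$, extended by zero, can be viewed as a solution of \eqref{form} on $I^-(\mu(s_+))\subset M$. By uniqueness, $v=v'$ on a fixed neighbourhood of $\overline Z$ for small $\epsilon$. Hence the two solutions have the same Fermi data on $Z$.

By Lemma~\ref{true} and the equality of the data sets, the Fermi data of $v$ on all of $V$ are those of some solution over the second background. Proposition~\ref{uniq}, applied to $v'$ and this solution, gives the claim.
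\end{proof}

We call such a set $D$ a \emph{source set}. In either spacetime, a causal curve with end points in $D$ stays in $D$. Consequently:
\begin{itemize}
\item[(D)] Causal relations between points of $D$ are the same in $M$ and $M'$. A point of $D$ lies on a ray $\gamma$ starting in $D$ if and only if it lies on $\gamma'$. Two rays starting in $D$ lie on the same geodesic in $M$ if and only if they do so in $M'$.
\end{itemize}

Let $D_0\Subset\Omega$ be an open set so small that $\hat X=(\hat\phi_1,\dots,\hat\phi_4)$ is a coordinate system near $\overline{D_0}$. For small $\epsilon$ the same is true of $X=(\phi_1,\dots,\phi_4)$, and we put
\[
G=(X^{-1}\circ\hat X)^*g\quad\text{on }D_0 .
\]
For symmetric 2-tensors $f_1,f_2,f_3$ supported in $D$ and $f_0$ supported in $D_0$, define
\[
m=m(f_0,f_1,f_2,f_3)=\int\pair{f_0,\ \p_{\epsilon_1}\p_{\epsilon_2}\p_{\epsilon_3}G|_{\epsilon=0}}\,dV .
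\]
The tensor $G$ does not change when $(g,\phi)$ is pulled back by a diffeomorphism close to the identity, such as $\Phi_g\circ\Phi^{-1}$. So it can be computed from the Fermi data on $\Omega$, and Lemma~\ref{source} gives
\begin{equation}\label{mm}
m=m'.
\end{equation}
This identity is all that we use of the data from here on.

\section{Interaction of Gaussian beams}\label{sec4}

\subsection{Threefold linearization}

Denote the derivatives of $v=(u,w)$ with respect to $\epsilon$ at $\epsilon=0$ by $v_j$, $v_{jl}$ and $v_{123}$, and let $\hat S=S(\hat g,\hat\phi)$. These derivatives vanish for $t<0$ and satisfy
\begin{equation}\label{lin}
Pv_j=(-2\iota_{\hat g}f_j,\ \hat Sf_j),\qquad Pv_{jl}=\mathcal N_{jl}\quad(j\neq l),\qquad Pv_{123}=\mathcal N_{123}.
\end{equation}
Each $\mathcal N$ is a sum of products, with smooth coefficients, of derivatives of the sources and of the lower order $v$'s. Every index of $\mathcal N$ occurs exactly once in each product.

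The linearization of $G$ is $u-\mathcal L_Y\hat g$, where the vector field $Y$ is defined by $Y\hat\phi_l=w_l$, $l=1,\dots,4$. Integration by parts and \eqref{cons} give
\[
\int\pair{f_0,u-\mathcal L_Y\hat g}\,dV=\int\big(\pair{f_0,u}-2\,\hat Sf_0\cdot w\big)\,dV .
\]
Let $P^t$ be the transpose of $P$ for the pairing $\pair{u,\tilde u}+w\cdot\tilde w$. It also has no first order term. Let $v_0$ be the advanced solution of
\begin{equation}\label{adj}
P^tv_0=(f_0,\ -2\hat Sf_0).
\end{equation}
By Green's formula,
\begin{equation}\label{green}
m=\int\big(\pair{v_0,\mathcal N_{123}}+\pair{f_0,\mathcal N^0_{123}}\big)\,dV,
\end{equation}
where $\mathcal N^0_{123}$ comes from the non-linear terms of $G$ and has the same product structure as $\mathcal N_{123}$.

In particular $m$ is multilinear, and \eqref{mm}--\eqref{green} extend to complex sources by linearity. Our sources will depend on a small parameter $h>0$. No uniformity in $\epsilon$ is needed, since we have already set $\epsilon=0$.

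\subsection{Sending and receiving beams}

We work in the slab $0\le t\le\hat T$, where rays are compact. The symbol $O(h^\infty)$ refers to every $C^n$ norm. The retarded and advanced solution operators of $P$ and $P^t$ are continuous on smooth sections \cite[Ch.~3]{BGP}, so they preserve $O(h^\infty)$ for sources with support in a fixed compact set. An \emph{amplitude} is an asymptotic sum $\sum_{n\ge n_0}h^na^{(n)}$ of smooth sections.

Let $\gamma$ be a ray, and let $\xi$ be the covector field dual to $c\dot\gamma$ for a constant $c\in\R\setminus0$. A \emph{phase} is a smooth complex function $\varphi$ near $\gamma$ such that
\begin{itemize}
\item $\varphi=0$ and $d\varphi=\xi$ on $\gamma$,
\item $\pair{d\varphi,d\varphi}$ vanishes to infinite order on $\gamma$,
\item $\operatorname{Im}\varphi$ is bounded below by a positive multiple of the squared distance to the geodesic.
\end{itemize}
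Phases exist, and a phase given near a short segment of $\gamma$ extends along all of $\gamma$, regardless of conjugate points. Indeed, its Taylor coefficients solve ordinary differential equations along $\gamma$ that are globally solvable; see \cite{Ralston} or \cite[Sec.~4]{FO}. With $T=2\hn_{\operatorname{grad}\varphi}+\Box\varphi$, we have
\begin{equation}\label{conj}
P(e^{i\varphi/h}a)=e^{i\varphi/h}\big(-h^{-2}\pair{d\varphi,d\varphi}a+ih^{-1}Ta+Pa\big).
\end{equation}

\begin{lemma}\label{beam}
Let $\gamma$ be a future ray starting in $\Omega$, with a phase $\varphi$. Let $f=e^{i\varphi/h}b$, where the symmetric 2-tensor $b$ is supported in a small neighbourhood of a point of $\Omega$ that $\gamma$ passes through. Then the retarded solution of $Pv=(-2\iota_{\hat g}f,\hat Sf)$ is
\[
v=e^{i\varphi/h}a+O(h^\infty),\qquad a\sim a^{(0)}+ha^{(1)}+\cdots,
\]
where $a$ can be taken to have support in any given neighbourhood of $\gamma$.

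For any $l\in\{1,\dots,4\}$, we can choose $b$ so that $a^{(0)}=(0,\alpha e_l)$ on $\gamma$, where the function $\alpha$ does not vanish beyond $\supp b$. The same statements hold for past rays and equation \eqref{adj}.
\end{lemma}

\begin{proof}
The source is $e^{i\varphi/h}(h^{-1}c^{(0)}+c^{(1)})$. Only $\hat Sf$ contains a derivative of $f$, so $c^{(0)}$ has no tensor part. By \eqref{conj}, it suffices to solve
\[
iTa^{(0)}=c^{(0)},\qquad iTa^{(n)}+Pa^{(n-1)}=c^{(n)}\quad(n\ge1),
\]
to infinite order on $\gamma$, where $c^{(n)}=0$ for $n\ge2$. As $\operatorname{grad}\varphi$ is tangent to $\gamma$, these are triangular systems of linear ordinary differential equations for the Taylor coefficients. We take the solutions that vanish before $\supp b$, apply Borel's lemma, and cut off near $\gamma$. The errors are $e^{i\varphi/h}$ times amplitudes vanishing to infinite order on the geodesic, so they are $O(h^\infty)$. This proves the first claim.

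Let $\xi^\sharp$ be the vector dual to $\xi$. Since $b\mapsto b(\xi^\sharp,\cdot)$ is surjective, we can arrange that $b(\xi^\sharp,\cdot)=\chi\,d\hat\phi_l$ on $\gamma$, where $\chi\ge0$ is a bump function. Then $c^{(0)}=(0,-i\chi e_l)$ on $\gamma$ by \eqref{cons}. The section $(0,e_l)$ is parallel, so $a^{(0)}=(0,\alpha e_l)$ on $\gamma$, with
\begin{equation}\label{transport}
2\,\xi^\sharp\alpha+(\Box\varphi)\alpha=-\chi .
\end{equation}
If $\chi$ is non-zero and has short enough support, then $\alpha\ne0$ beyond it. The proof for \eqref{adj} is the same.
\end{proof}

\subsection{The leading term of the interaction}

\begin{proposition}\label{rays}
Let $\gamma_1,\gamma_2$ be future rays starting in a source set $D$, and let $\gamma_0$ be a past ray starting in $\Omega$. Suppose that they have exactly one common point $x$, and that they pass through $x$ in three different null directions. Then $\gamma_0',\gamma_1',\gamma_2'$ have a common point.
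\end{proposition}

\begin{proof}
\emph{A fourth ray.} Three different null directions are linearly independent, and the null directions in their span form a circle. On this circle, choose a fourth direction at $x$ close to that of $\gamma_1$. The corresponding geodesic meets $D$ before $x$, which gives a future ray $\gamma_3$ from $D$ through $x$. Any three of the four directions are independent. Hence we can scale the covectors $\xi_j$ along $\gamma_j$ so that
\begin{equation}\label{sum}
\xi_0+\xi_1+\xi_2+\xi_3=0\quad\text{at }x,\qquad \xi_j\neq0 .
\end{equation}
The rays $\gamma_1,\gamma_2,\gamma_3$ lie on different geodesics. By (D), so do $\gamma'_1,\gamma'_2,\gamma'_3$.

Choose phases $\varphi_j$ along $\gamma_j$ and $\varphi_j'$ along $\gamma_j'$ that agree near the initial points. Take $f_j=e^{i\varphi_j/h}b_j$ as in Lemma~\ref{beam}, with $l=1$ for $j=1,2$ and $l=2$ for $j=0,3$. We place $\supp b_j$ so close to the initial point of $\gamma_j$ that $x$ lies beyond it. The same sources are used in $M'$.

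\emph{Localization.} This step applies in both spacetimes. Up to $O(h^\infty)$, each of $v_j$ and $f_j$ is $e^{i\varphi_j/h}$ times an amplitude supported in a thin tube around $\gamma_j$. For distinct $j,l\in\{1,2,3\}$, it follows that $\mathcal N_{jl}$ is $e^{i(\varphi_j+\varphi_l)/h}$ times an amplitude supported in the intersection of two tubes. At each point of $\gamma_j\cap\gamma_l$,
\[
\pair{d\varphi_j+d\varphi_l,\,d\varphi_j+d\varphi_l}=2\pair{\xi_j,\xi_l}\ne0 .
\]
So the left side is non-zero on the intersection of the tubes, if these are thin. Using \eqref{conj} with the phase $\varphi_j+\varphi_l$, we can then solve $Pv_{jl}=\mathcal N_{jl}$ order by order by division. This gives
\begin{equation}\label{vjk}
v_{jl}=e^{i(\varphi_j+\varphi_l)/h}a_{jl}+O(h^\infty),
\end{equation}
with an amplitude $a_{jl}$ supported in the same intersection. Substituting in \eqref{green}, we get
\begin{equation}\label{osc}
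m=\int e^{i\varphi/h}c\,dV+O(h^\infty),\qquad\varphi=\varphi_0+\varphi_1+\varphi_2+\varphi_3,
\end{equation}
where the amplitude $c$ is supported in the intersection of all four tubes.

If the primed rays had no common point, thin tubes around them would have empty intersection, and $m'$ would be $O(h^\infty)$. By \eqref{mm}, it remains to show that $m$ has a non-zero limit as $h\to0$.

\emph{The leading term.} In $M$, the amplitude $c$ is supported in a small neighbourhood of $x$, where all the $f_j$ vanish. There every non-linear term in \eqref{form} contains at most two derivatives in total. Hence $a_{jl}=O(1)$ and $c=O(h^{-2})$, and only the terms with two derivatives contribute to the leading orders. These terms arise from $dw\otimes dw$, from $Q$, and from $g^{pq}=\hat g^{pq}-u^{pq}+\cdots$.

At $x$, the leading amplitudes of $v_0,\dots,v_3$ have no tensor part. So only $dw\otimes dw$ contributes to the leading amplitude of $\mathcal N_{jl}$ at $x$. As $e_1\cdot e_2=0$, the leading amplitudes of $v_{13}$ and $v_{23}$ vanish at $x$. That of $v_{12}$ is $(U,0)$, where
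\[
-2\pair{\xi_1,\xi_2}\,U=2\alpha_1\alpha_2\,(\xi_1\otimes\xi_2+\xi_2\otimes\xi_1).
\]
In \eqref{green}, the leading amplitude of $v_0$ picks out the $e_2$-component of $\mathcal N_{123}$ at $x$. The only term contributing to it at order $h^{-2}$ is $u_{12}^{pq}\hn_p\hn_qw_3$, where $w_3$ is the scalar part of $v_3$. Thus the coefficient of $h^{-2}$ in $c(x)$ is $-\alpha_0\alpha_3U(\xi_3^\sharp,\xi_3^\sharp)$.

By \eqref{sum}, $\varphi(x)=0$ and $d\varphi(x)=0$. Since the rays cross at $x$, the function $\operatorname{Im}\varphi$ is bounded below by a positive multiple of the squared distance to $x$. Rescale the coordinates at $x$ by $h^{1/2}$ in \eqref{osc}. Dominated convergence gives
\begin{equation}\label{limit}
\lim_{h\to0}m=2\alpha_0\alpha_1\alpha_2\alpha_3\,\frac{\pair{\xi_1,\xi_3}\pair{\xi_2,\xi_3}}{\pair{\xi_1,\xi_2}}\int_{T_xM}e^{\frac i2\operatorname{Hess}\varphi(\theta,\theta)}\,dV(\theta).
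\end{equation}
The Gaussian integral and all the other factors are non-zero.
\end{proof}

\section{Construction of observation sets and the conformal map}\label{sec5}

The \emph{observation set} of a point $x$ is $\Ob(x)=I^+(x)\cap\Omega$.

Let $D$ be a source set, $\gamma$ a future ray starting in $D$, and $z\in D$. We call $(\gamma,z)$ \emph{admissible} if $z\notin\gamma$ and the initial point of $\gamma$ is not in $J^+(z)$. By (D), this holds if and only if $(\gamma',z)$ is admissible. We write $x(\gamma,z)$ for the first point of $\gamma$ in $J^+(z)$, when there is one.

\begin{lemma}\label{first}
Let $(\gamma,z)$ be admissible. Suppose that $x=x(\gamma,z)$ exists and $\Ob(x)\ne\emptyset$. Then $x'=x(\gamma',z)$ exists and $\Ob'(x')=\Ob(x)$.
\end{lemma}

\begin{proof}
We have $x\in\p J^+(z)$ and $x\ne z$, so a future ray $\gamma_2$ from $z$ passes through $x$. It is not tangent to $\gamma$ at $x$, since the points of $\gamma$ before $x$ are outside $J^+(z)$.

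Let $y\in\Ob(x)$. The timelike line segment from $\mu(0)$ to $y$ crosses $\p J^+(x)$. So the open set of points that can be joined to $y$ by a future pointing timelike curve in $\Omega$ meets the hypersurface $\p J^+(x)$. In this intersection, choose a point $y_0$ off the two geodesics containing $\gamma$ and $\gamma_2$. Let $\gamma_0$ be a past ray from $y_0$ through $x$. The three rays have different directions at $x$.

Let $\bar x$ be any common point of $\gamma_0,\gamma,\gamma_2$. As $\gamma_2\subset J^+(z)$, it does not come before $x$ on $\gamma$. Suppose it comes after $x$. Follow $\gamma$ from $x$ to $\bar x$, and then $\gamma_0$ to $y_0$. By (C2) this curve is an unbroken geodesic, so $y_0\in\gamma$, contrary to the choice of $y_0$. Hence $\bar x=x$.

By Proposition~\ref{rays}, the rays $\gamma_0',\gamma',\gamma_2'$ have a common point. It lies in $\gamma'\cap J^+(z)\cap J^-(y_0)$. Therefore $x'$ exists and $x'\le y_0\ll y$ in $M'$. This proves $\Ob(x)\subset\Ob'(x')$. Exchanging the two spacetimes gives the opposite inclusion.
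\end{proof}

\begin{lemma}\label{inj}
If $x,\bar x\in W$ and $\Ob(x)=\Ob(\bar x)$, then $x=\bar x$.
\end{lemma}

\begin{proof}
The boundary of $\Ob(x)$ in $\Omega$ is $E=\p J^+(x)\cap\Omega=\p J^+(\bar x)\cap\Omega$. It meets $\mu$, so it is a non-empty topological hypersurface. Take $y\in E\setminus\{x,\bar x\}$ and a null geodesic from $x$ to $y$. Its points just before $y$ lie in $E\subset J^+(\bar x)$. By (C2), $\bar x$ lies on the same maximal geodesic.

If $x\neq\bar x$, we may assume that $x$ comes first. Every point of $E$ can then be reached from $x$ by a causal curve that follows this geodesic up to $\bar x$. By (C2), the whole hypersurface $E$ lies on one geodesic, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Say that a source set $D$ \emph{sees} $x$ if it meets $\p J^-(x)$. Equivalently, $D$ meets both $I^-(x)$ and the complement of $J^-(x)$, so this is an open condition on $x$. Each $x\in W$ is seen by some source set, because $\mu$ crosses $\p J^-(x)$.

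\emph{Definition of $\Psi$.} Let $D$ see $x\in W$. Pick $\bar z\in D\cap\p J^-(x)$ with $\bar z\neq x$, and pick $z\in D$ strictly between $\bar z$ and $x$ on a null geodesic joining them. By (C2), the segment of this geodesic from $z$ to $x$ is the only causal curve from $z$ to $x$.

Let $\gamma$ be any future ray from $D$ that passes through $x$ and is not tangent to this segment at $x$. Such rays exist, since $D$ is open. No point of $\gamma$ before $x$ lies in $J^+(z)$, as this would give a second causal curve from $z$ to $x$. Thus $(\gamma,z)$ is admissible and $x(\gamma,z)=x$. By Lemma~\ref{first}, there is $x'\in\gamma'$ with $\Ob'(x')=\Ob(x)$. It lies in $W'$, since $z\le x'$ and $\Ob'(x')\neq\emptyset$.

By Lemma~\ref{inj}, the condition
\[
\Ob'(\Psi(x))=\Ob(x)
\]
defines a map $\Psi:W\to W'$. By symmetry it is a bijection. If $x\in D$, then $D$ sees $x$ and $x(\gamma',z)=x$ by (D). So $\Psi$ is the identity on each source set. We also have:
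\begin{itemize}
\item[(R)] If $D$ sees $x\in W$ and a future ray $\gamma$ from $D$ passes through $x$, then $\Psi(x)\in\gamma'$.
\end{itemize}
This was just shown for all directions at $x$ but one, and the remaining direction follows by taking a limit.

\emph{Continuity.} Let $x_n\to x$ in $W$. For large $n$, a fixed source set $I(\mu(a),\mu(b))$ sees $x_n$, and a fixed point $\mu(s)$, $s<1$, lies in $\Ob(x_n)$. Hence $\Psi(x_n)$ stays in the compact subset $J(\mu(a),\mu(s))$ of $W'$. Pass to a subsequence converging to a point $x''$. Any $y\in\Ob'(x'')$ lies in $\Ob'(\Psi(x_n))=\Ob(x_n)$ for large $n$, and therefore in $J^+(x)$. As $\Ob'(x'')$ is open, it is contained in $\Ob(x)$. The opposite inclusion follows in the same way, so $x''=\Psi(x)$.

\emph{Smoothness.} Let $D$ see $x$. For $\bar x$ near $x$, choose future rays $\gamma_{1,\bar x}$ and $\gamma_{2,\bar x}$ from $D$ that pass through $\bar x$ in different directions and depend smoothly on $\bar x$. Parametrize the primed rays by the time coordinate $t'$ of $M'$. By (R),
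\[
\Psi(\bar x)=\gamma'_{1,\bar x}(\theta)=\gamma'_{2,\bar x}(\theta),\qquad\theta=t'(\Psi(\bar x)).
\]
By (D), the two primed rays are not tangent. So, in local coordinates, some component of $\gamma'_{1,x}-\gamma'_{2,x}$ has a simple zero at $t'(\Psi(x))$. Since $\theta$ is continuous in $\bar x$, the implicit function theorem shows that it is smooth. Hence $\Psi$ is smooth, and by symmetry it is a diffeomorphism.

\emph{Conformality.} Let $D$ see $x$, and let $\gamma$ be a future ray from $D$ through $x$. By (R), $\Psi$ maps the part of $\gamma$ near $x$ into the null geodesic $\gamma'$. The tangents of such rays fill a non-empty open subset of the light cone at $x$, and the quadratic form $\Psi^*\hat g'$ vanishes on this subset. By analyticity it vanishes on the whole cone, so it is a multiple of $\hat g$ at $x$. The multiple is positive because the signatures agree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
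Identify $W'$ with $W$ by $\Psi$, so that $\hat g'=e^{2\sigma}\hat g$ with $\sigma=0$ near $\mu((0,1))$. Given $x\in W$, write $x=x(\gamma,z)$ as above. Take the rays from the proof of Lemma~\ref{first}, with $y$ on $\mu$ and $y_0$ close to $\mu$. Rays and phases are conformally invariant, and any common point of the primed rays lies in $W'$. So \eqref{limit} holds for both metrics with the same $\varphi_j$.

Beyond the source, \eqref{transport} says that $\dv(\alpha_j^2\operatorname{grad}\varphi_j)=0$ on $\gamma_j$. Hence $\alpha_j'=e^{-\sigma}\alpha_j$. The fraction in \eqref{limit} is multiplied by $e^{-2\sigma}$, and the volume form by $e^{4\sigma}$. Thus $\lim m'=e^{-2\sigma(x)}\lim m$, and \eqref{mm} gives $\sigma(x)=0$.
\end{proof}

\section*{Appendix A: Geometric uniqueness}

We prove Proposition~\ref{uniq} by the argument of \cite{CBG}, using two standard facts.
\begin{itemize}
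\item \emph{Rigidity.} Two local isometries of a connected open set that agree on a non-empty open subset are equal \cite[Ch.~3]{ONeill}.
\item \emph{Local uniqueness.} Suppose two source-free solutions of \eqref{ein}, of class $C^n$ with $n$ large, agree on the past side of a spacelike hypersurface through $p$. Then near $p$ they are related by a diffeomorphism that is the identity on that side. See \cite[Ch.~VI]{CB} or \cite[Ch.~14]{Ringstrom}; the number of scalar fields plays no role.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{uniq}]
Here unmarked causal notions refer to $g$, and isometries are also required to pull $\tilde\phi$ back to $\phi$. Let $M_-=\{t<0\}$, and let $\mathcal T$ be the set of future timelike vectors based in $M_-$. For either metric, every past-inextendible timelike geodesic eventually stays in $M_-$.

\emph{The largest common set.} Call an open set $U\supset M_-$ \emph{common} if $I^-(U)\subset U$ and there is a local isometry $\psi$ from $(U,g)$ to $(\{t<\hat T\},\tilde g)$ that is the identity on $M_-$. Such a map takes past-inextendible timelike geodesics onto geodesics of the same kind, and
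\[
\psi(\exp^g\eta)=\exp^{\tilde g}\eta\qquad\text{if }\eta\in\mathcal T,\ \exp^g\eta\in U .
\]
It follows that $\psi$ is unique and injective, and that $\psi(U)$ contains its own chronological past. From now on $U$ is the union of all common sets, which is again common.

It suffices to show that $\mu_g([0,1))\subset U$. Indeed, then $\Phi_g(\Omega)\subset U$ by (T). As isometries preserve geodesics and parallel transport, $\psi\circ\Phi_g=\Phi_{\tilde g}$ on $\Omega$, which gives the claim.

\emph{The source region.} By hypothesis, $\Theta=\Phi_{\tilde g}\circ\Phi_g^{-1}$ is an isometry on $\Phi_g(Z)$. If $x\in U\cap\Phi_g(Z)$, then the timelike line segment from $\mu(0)$ to $x$ lies in $U$. We have $\psi=\Theta$ near the beginning of this segment, and hence near $x$ by rigidity. Likewise, $\psi^{-1}=\Theta^{-1}$ on $\psi(U)\cap\Phi_{\tilde g}(Z)$.

\emph{A good boundary point.} Suppose that $s\in[0,1)$ is the first parameter with $\mu_g(s)\notin U$. Then $I^-(\mu_g(s))\subset U$, and $\psi$ maps this set into the past of $\mu_{\tilde g}(s)$. Let
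\[
R=\{\exp^g\eta;\ \eta\in\mathcal T,\ \text{both $\exp^g\eta$ and $\exp^{\tilde g}\eta$ are defined}\}.
\]
This set is open, since $\exp^g$ is a submersion on its domain in the tangent bundle. It contains $J^-(\mu_g(s))$. Indeed, if $\eta\in\mathcal T$ and $\exp^g\eta\le\mu_g(s)$, then the geodesic $\exp^{\tilde g}(\lambda\eta)$, $0\le\lambda<1$, stays in a compact causal diamond of $\tilde g$, so it extends to $\lambda=1$. The sets $J^-(q)\setminus M_-$ are compact. Hence $J^-(q)\subset R$ for $q=\mu_g(s')$ with $s'>s$ close to $s$.

Let $p$ maximize the time separation $\tau(\cdot,q)$ over the compact set $J^-(q)\setminus U$. The maximum is positive, as this set contains $\mu_g(s)$. Since broken causal curves are not maximizing, $J^-(p)\setminus\{p\}\subset U$. Take $q_1$ close to $p$ on a maximizing geodesic from $p$ to $q$. Near $p$, the level set of $\tau(\cdot,q_1)$ through $p$ is a spacelike hypersurface $\Sigma$. By the reverse triangle inequality, its past side lies in $U$.

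\emph{Extension.} As $p\in R$, there is a local section $x\mapsto\eta(x)\in\mathcal T$ of $\exp^g$ near $p$ such that $\psi_1(x)=\exp^{\tilde g}\eta(x)$ is defined. The map $\psi_1$ equals $\psi$ on $U$, so it is a diffeomorphism near $p$.

If $p\in\Phi_g(Z)$ or $\psi_1(p)\in\Phi_{\tilde g}(Z)$, then $\Theta$ extends $\psi$ isometrically across $p$. Otherwise the sources vanish near $p$ and near $\psi_1(p)$. In that case, local uniqueness applied to $(g,\phi)$ and $\psi_1^*(\tilde g,\tilde\phi)$ gives an isometry near $p$ that equals $\psi$ on the past side of $\Sigma$.

In both cases we may take the domain of the new isometry to be a small box $O$ foliated by timelike curves crossing $\Sigma$. By rigidity along these curves, it equals $\psi$ on $O\cap U$. For $p^+\gg p$ close to $p$, compactness gives $I^-(p^+)\subset U\cup O$. Then $U\cup I^-(p^+)$ is a common set containing $p$, which contradicts the maximality of $U$.
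\end{proof}

\end{document}
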